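\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Omitting one uncountable type]{Omitting one uncountable type,\\ and the maximality of $[0,1]$-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
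\subjclass[2020]{03C95, 03C66, 03B50, 03E50}

\begin{abstract}
Caicedo and Iovino characterized basic continuous logic by the omitting types theorem at an uncountable regular cardinal, among logics that do not distinguish a structure from its metric completion. We prove the characterization for every uncountable cardinal, with no assumption on completions, and from the omission of a single type. For \L ukasiewicz-Pavelka logic we show that the possibility of dropping the assumption on completions at $\aleph_1$ is independent of ZFC.
\end{abstract}

\maketitle

\section*{Introduction}

We study the problem of recognizing continuous logic by its omitting types theorem. The logic to be recognized is the \emph{basic continuous logic} $\CL$ of Caicedo and Iovino~\cite{CI}, whose structures are metric structures, complete or not. On complete structures it is, up to uniform approximation, the continuous logic of~\cite{BYU}. On 1-Lipschitz structures it is \L ukasiewicz-Pavelka predicate logic.

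Let $\kappa$ be an uncountable cardinal. A type is \emph{$\kappa$-principal} over a theory $T$ if it follows, modulo $T$, from fewer than $\kappa$ formulas that are jointly consistent with~$T$. The \emph{$\kappa$-Omitting Types Property} says that a consistent theory of size at most $\kappa$ has a model omitting any given $\kappa$ types that are not $\kappa$-principal over it.

Lindstr\"om~\cite{Lin78} showed that, for regular $\kappa$, this property characterizes first-order logic (see also~\cite{Flum}). The Main Theorem of~\cite{CI} is the $[0,1]$-valued version. It states that an extension of $\CL$ with the $\kappa$-Omitting Types Property is equivalent to $\CL$, provided that $\kappa$ is regular, the extension is closed under the connectives, the existential quantifier and relativization to definable families, each sentence involves finitely many symbols, and every structure is equivalent to its completion. Its proof omits infinitely many types at once.

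We first determine for which $\kappa$ the property holds.

\begin{theorem1}
$\CL$ has the $\kappa$-Omitting Types Property for every uncountable $\kappa$. Its restriction to complete structures has the property if and only if $\cf\kappa>\omega$.
\end{theorem1}

The first assertion is stated in~\cite{CI}. The second is new: for complete structures, \cite{CI} requires a stronger notion of nonprincipality. Our main result is the following.

\begin{theorem2}
Let $\kappa$ be any uncountable cardinal. Let $\cL$ be a $[0,1]$-valued logic on the class of all metric structures that contains $\CL$ and has these properties:
\begin{itemize}
\item closure under the \L ukasiewicz implication and under relativization to a discrete unary predicate;
\item fewer than $\kappa$ sentences always involve fewer than $\kappa$ symbols;
\item the $\kappa$-Omitting Types Property for a single type in one variable.
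\end{itemize}
Then, in every signature, each sentence of $\cL$ is a uniform limit of sentences of $\CL$.
\end{theorem2}

Thus regularity, invariance under completion and closure under quantifiers are all unnecessary. The theorem also holds for complete structures and for classical structures; to our knowledge, the singular case is new even for first-order logic. Examples show that relativization cannot be dropped and that the bound on symbols is sharp.

The removal of the hypothesis on completions rests on a fact of independent interest: compactness and relativization already imply it (Theorem~\ref{T:completion}). The proof uses maps that are not Lipschitz, and this cannot be avoided.

\begin{theorem3}
Consider logics on the class of 1-Lipschitz structures that contain $\CL$, have the first two properties in Theorem~2, and have the $\kappa$-Omitting Types Property.
\begin{enumerate}
\item If $\nu^{\aleph_0}\le\kappa$ for all $\nu<\kappa$, every such logic is equivalent to \L ukasiewicz-Pavelka logic. Under GCH this covers all uncountable $\kappa$.
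\item If Martin's Axiom holds, $\kappa<2^{\aleph_0}$ and $\cf\kappa>\omega$, some such logic is not equivalent to \L ukasiewicz-Pavelka logic.
\end{enumerate}
In particular, the characterization for $\kappa=\aleph_1$ is independent of ZFC.
\end{theorem3}

The plan of the proof of Theorem~2 is that of \cite{Lin78} and~\cite{CI}: derive compactness from a monotone sequence of length $\kappa$, then build an isomorphism by omitting types. The new ingredients are a counting argument that covers singular cardinals and a deformation of the metric that yields invariance under completion. Compactness is derived from uncountable omitting types in another setting in~\cite{GBK}. Other maximality theorems for real-valued logics appear in \cite{Cai,AK}. Omitting types theorems for countable infinitary fragments~\cite{Eagle,ADI} explain the restriction to uncountable $\kappa$. For the difficulties of omitting partial types in complete structures when the language is countable, see~\cite{FM}.

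Section~\ref{S:prelim} contains the definitions, and Section~\ref{S:completion} treats completions. Theorems 1, 2 and~3 are proved in Sections \ref{S:ott}, \ref{S:main} and~\ref{S:lip}, respectively.

\section{Structures and Logics}\label{S:prelim}

\subsection{Structures and signatures}
A \emph{structure} for a vocabulary $S$ is a nonempty metric space $(M,d)$ with $d\le1$, together with uniformly continuous operations $M^n\to M$ and predicates $M^n\to[0,1]$ interpreting the symbols of $S$. Powers of $M$ carry the maximum metric, and $\overline M$ is the completion of $M$.

A \emph{signature} $\bS$ assigns to each symbol of $S$ a modulus $\delta:\mathbb Q\cap(0,1)\to\mathbb Q\cap(0,1)$. In an \emph{$\bS$-structure}, arguments at distance less than $\delta(\epsilon)$ have values at distance at most $\epsilon$. A set of structures lies in one signature exactly when the interpretations of each symbol are uniformly equicontinuous.

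We let $\cK$ be one of four classes: all structures, the complete ones, the 1-Lipschitz ones, or the discrete ones (metric and predicates $\{0,1\}$-valued). For the last two we always use the moduli $\delta(\epsilon)=\epsilon$. Once $\cK$ and $\bS$ are fixed, ``model'' and ``satisfiable'' refer to $\bS$-structures in $\cK$.

\subsection{$[0,1]$-valued logics}
The formulas of $\CL$ are generated from atomic formulas and rational constants by the implication $\phi\to\psi=\min\{1,1-\phi+\psi\}$ and the quantifier $\exists=\sup$. A formula is \emph{satisfied} when its value is $1$. The connectives $\neg\phi=1-\phi$, $\vee=\max$, $\wedge=\min$ and $|\phi-\psi|$, and the quantifier $\forall=\inf$, are definable. We write $\phi\le r$ for $\phi\to r$, and $\phi\ge r$ for $r\to\phi$. We use the following facts (see \cite[Section~1]{CI} and~\cite{BBHU}).
\begin{itemize}
\item[(F1)] A $\CL$-theory that is finitely satisfiable in $\bS$-structures has an $\bS$-model.
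\item[(F2)] Formulas define uniformly continuous functions. A substructure $M$ of $N$ is elementary if each formula $\psi(x)$ with parameters in $M$, evaluated in $N$, has the same supremum over $M$ as over $N$. Dense substructures are elementary. Each $A\subseteq N$ lies in an elementary substructure of size at most $|A|+|S|+\aleph_0$.
\item[(F3)] Every continuous map $[0,1]^n\to[0,1]$ is a uniform limit of compositions of $\to$, projections and rational constants.
\end{itemize}

A \emph{logic} $\cL$ on $\cK$ assigns to each vocabulary $S$ a set of $S$-sentences, increasing with $S$, and to each $S$-sentence $\phi$ and $S$-structure $M\in\cK$ a value $\phi^M\in[0,1]$. Values are invariant under isomorphisms and reducts, and sentences can be transported along renamings of the vocabulary. A \emph{formula} $\phi(\bar x)$ is a sentence with new constants~$\bar x$.

\begin{definition}
A logic $\cL$ is \emph{standard} if it contains the sentences of $\CL$, is closed under $\to$, and \emph{relativizes} in the following sense. For each $S$-sentence $\phi$ and new unary predicate symbol $P$ there is an $(S\cup\{P\})$-sentence $\phi^P$ such that, whenever $P^A$ is the characteristic function of an $S$-substructure $M$ of $A$, we have $(\phi^P)^A=\phi^M$.

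The logic has the \emph{$\kappa$-occurrence property} if every set of fewer than $\kappa$ $S$-sentences consists of $S'$-sentences, for some $S'\subseteq S$ with $|S'|<\kappa$.
\end{definition}

The logics of \cite{CI} relativize to families $\{y\mid R(x,y)\}$ and are closed under $\exists$. Our arguments apply to them unchanged, with $P$ replaced by a predicate $R$ that does not depend on its first argument.

We call $\cL$ \emph{$\lambda$-compact} if, in every signature, each finitely satisfiable theory of size at most $\lambda$ is satisfiable. We call it \emph{completion invariant} if $\phi^M=\phi^{\overline M}$ always holds. A standard logic is \emph{equivalent to $\CL$} if for all $\bS$, $\phi$ and $\eta>0$ there is a $\CL$-sentence $\psi$ with $|\phi^M-\psi^M|\le\eta$ for all $\bS$-structures $M\in\cK$. In that case $\phi$ has the same $\bS$-models as a countable $\CL$-theory, so the logics are also equivalent in the topological sense of~\cite{CI}.

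\subsection{Omitting types}
From now on $\kappa$ is uncountable. Fix $\bS$ and a satisfiable theory $T$. A \emph{type} is a set $\Sigma(\bar x)$ of formulas. It is \emph{$\kappa$-principal} over $T$ if there is a set $\Phi(\bar x)$ of fewer than $\kappa$ formulas that is realized in some model of $T$, and all of whose realizations in models of $T$ realize $\Sigma$.

For a $\CL$-type $\Sigma$ and a rational $\delta\in(0,1)$, let $\Sigma^\delta$ consist of the formulas
\[
\exists\bar y\,\big(d(\bar x,\bar y)\le\delta\ \wedge\ \sigma(\bar y)\big),
\]
where $\sigma$ is a finite conjunction from $\Sigma$. Following \cite{CI}, we call $\Sigma$ \emph{metrically $\kappa$-principal} if every $\Sigma^\delta$ is $\kappa$-principal. Since $\Sigma$ implies $\Sigma^\delta$, a $\kappa$-principal type is metrically $\kappa$-principal.

\begin{definition}
Consider signatures, satisfiable theories $T$ and types of size at most $\kappa$. A logic has the \emph{$\kappa$-Omitting Types Property} if any $\kappa$ types that are not $\kappa$-principal over $T$ are omitted together in a model of $T$. It has the \emph{weak $\kappa$-Omitting Types Property} if each single $\CL$-type $\Sigma(x)$ in one variable that is not metrically $\kappa$-principal over $T$ is omitted in a model of $T$.
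\end{definition}

In both cases $T$ and the sets $\Phi$ range over the whole logic. The weak property follows from the last hypothesis of Theorem~2, and also from the property that \cite{CI} uses for complete structures.

\begin{remark}\label{R:ball}
Suppose that, in some structure, a formula of $\Sigma(x)$ defines the same function as $d(x,a)\ge\epsilon$. Then $a$ does not realize $\Sigma^{\epsilon/2}$. Indeed, $\min\{1-t+\epsilon/2,\ 1-\epsilon+t\}\le1-\epsilon/4$ for all $t$.
\end{remark}

\subsection{Slots}
We shall need to speak about many $\bS$-structures at once. A \emph{slot} $u$ consists of a copy $S_{[u]}$ of $S$, with the moduli of $\bS$, and a new 1-Lipschitz unary predicate $P_u$. Let $\Theta_u$ be the $\CL$-theory saying that $P_u$ is $\{0,1\}$-valued and defines a nonempty set closed under the operations of $S_{[u]}$.

In a model $A$ of $\Theta_u$, this set carries an $\bS$-structure $A_{[u]}\in\cK$, at distance $1$ from its complement. Renaming and relativizing an $S$-sentence $\phi$ gives a sentence $\phi_{[u]}$ whose value in $A$ is the value of $\phi$ in $A_{[u]}$. We use the same notation for the usual relativization of $\CL$-formulas.

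The \emph{sum} of a family of metric spaces is their disjoint union, with distance $1$ between different summands. A summand that is an $\bS$-structure is \emph{placed in slot $u$} by extending its operations and predicates by constant values. This respects the moduli and the class $\cK$.

\section{Compact Logics and Metric Completions}\label{S:completion}

In this section $\cL$ is standard and $\lambda$-compact, $|S|\le\lambda$, and $\phi$ is an $S$-sentence. Limits of truth values are taken along a fixed nonprincipal ultrafilter on $\omega$.

\subsection{Approximate isomorphisms}
A map $f:M\to N$ is an \emph{$\epsilon$-approximation} if it preserves the operations and predicates, every point of $N$ is within $\epsilon$ of its image, and
\[
d(x,x')-\epsilon\le d(fx,fx')\le d(x,x')\qquad(x,x'\in M).
\]
An \emph{$\epsilon$-section} of $f$ is a uniformly continuous map $g:N\to M$ with $d(fgy,y)\le\epsilon$ for all $y\in N$.

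\begin{lemma}\label{L:limit}
Let $f_n:M_n\to N_n$ be $\epsilon_n$-approximations between $\bS$-structures, where $\epsilon_n\to0$. There are an $\bS$-structure $N\in\cK$ and a dense substructure $M\in\cK$ such that
\[
\theta^M=\lim\theta^{M_n}\quad\text{and}\quad\theta^N=\lim\theta^{N_n}
\]
for $\theta=\phi$ and for every $\CL$-sentence $\theta$. If $\cK$ is the class of all structures and each $f_n$ has an $\epsilon_n$-section, we may take $M=N$.
\end{lemma}

\begin{proof}
Let $A_n$ be the sum of $M_n$ and $N_n$, placed in slots $0$ and $1$. Interpret a new operation symbol $f$ by $f_n$, extended by a constant. The $A_n$ lie in one signature. By $\lambda$-compactness there is a structure $A$ in which $\phi_{[0]}$, $\phi_{[1]}$ and all $\CL$-sentences take their limit values: the rational strict bounds on these limits give a finitely satisfiable theory.

A set of $\CL$-sentences says that $f$ embeds $A_{[0]}$ isometrically onto a dense substructure of $A_{[1]}$. The value of each of them in $A_n$ tends to $1$. So we may take $N=A_{[1]}$ and $M=f(A_{[0]})$.

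If $g_n$ is an $\epsilon_n$-section, then $d(g_ny,g_ny')\le d(y,y')+3\epsilon_n$. Given $r>0$, the number $r/2$ is therefore a modulus at $r$ for all but finitely many $g_n$. The remaining ones are uniformly continuous, so the whole family is uniformly equicontinuous. We may thus add a symbol $g$ for the $g_n$ and stay in one signature. In the limit, $g$ maps $A_{[1]}$ into $A_{[0]}$ and $fg$ is the identity of $A_{[1]}$. Hence $M=N$.
\end{proof}

Applying the lemma to a sequence of counterexamples gives the following.

\begin{corollary}\label{C:approx}
For all $\bS$ and $\eta>0$ there is a rational $\epsilon\in(0,1)$ such that $|\phi^M-\phi^N|\le\eta$ for $\bS$-structures $M,N\in\cK$ in either of the following cases:
\begin{enumerate}
\item $\cK$ is the class of all structures, and some $\epsilon$-approximation $M\to N$ has an $\epsilon$-section;
\item $\cL$ is completion invariant, and $M$ is an $\epsilon$-dense substructure of $N$.\qed
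\end{enumerate}
\end{corollary}

The next lemma is a classical step in Lindstr\"om's theorems.

\begin{lemma}\label{L:finite}
For all $\bS$ and rational $\eta\in(0,1)$ there is a finite $S'\subseteq S$ such that $|\phi^M-\phi^{M'}|\le\eta$ whenever the $\bS$-structures $M,M'$ have the same reduct to $S'$.
\end{lemma}

\begin{proof}
Take a disjoint copy of $\bS$, and let $\phi'$ be the copy of $\phi$. The sentence $|\phi-\phi'|\ge\eta$ is inconsistent with the sentences that identify each symbol with its copy. By $\lambda$-compactness, it is inconsistent with finitely many of them.
\end{proof}

\subsection{Invariance under completion}
There is in general no continuous map from $\overline M$ to $M$ that is close to the identity; consider $M=\mathbb Q\cap[0,1]$. We shall deform the metric slightly so that such a map appears in the limit.

\begin{theorem}\label{T:completion}
Let $\cL$ be a standard $\lambda$-compact logic on the class of all structures. Then $\phi^M=\phi^{\overline M}$ for every sentence $\phi$ and structure $M$ in a vocabulary of size at most~$\lambda$.
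\end{theorem}

\begin{proof}
Let $N=\overline M$, fix a signature for $N$, and fix a rational $\eta\in(0,1)$. By Lemma~\ref{L:finite}, we may make all but finitely many operations constant, with a value in $M$, and change $\phi^M$ and $\phi^N$ by at most $\eta$. As $\eta$ is arbitrary, it suffices to prove $|\phi^M-\phi^N|\le3\eta$ for the modified structures.

\emph{Step 1: the deformation.}
A \emph{translation} is a map $N\to N$ obtained from an operation by fixing all arguments but one. The translations are uniformly equicontinuous. Put
\[
\rho(x,y)=\sup\{\,2^{-k}d(tx,ty)\mid k\ge0,\ t\text{ a composition of $k$ translations}\,\}.
\]
Then $\rho$ is a metric, $d\le\rho\le1$, and $\rho$ is uniformly equivalent to $d$. Each translation is $2$-Lipschitz for $\rho$. Hence each $m$-ary operation is $2m$-Lipschitz for $\rho$, and also for each of the metrics $\rho^{1/n}$, $n\ge1$. For $\epsilon\in(0,1)$ define
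\[
d_{\epsilon,n}=\max\{d,\ \epsilon\rho^{1/n}\}.
\]
This metric is uniformly equivalent to $d$, and $d\le d_{\epsilon,n}\le d+\epsilon$. Let $M_{\epsilon,n}$ and $N_{\epsilon,n}$ be $M$ and $N$ with the metric $d_{\epsilon,n}$. The former is dense in the latter.

All these structures, together with $M$ and $N$, lie in a single signature $\bS'$. Indeed, predicates keep their moduli, and an $m$-ary operation with modulus $\delta$ has the modulus $r\mapsto\min\{\delta(r),r/2m\}$.

Fix $\epsilon$ as in Corollary~\ref{C:approx}(1) for $\bS'$ and $\eta$. The identity maps $M_{\epsilon,n}\to M$ and $N_{\epsilon,n}\to N$ are $\epsilon$-approximations, and their inverses are sections. So, for all $n$,
\begin{equation}\label{E:close}
|\phi^{M_{\epsilon,n}}-\phi^M|\le\eta,\qquad|\phi^{N_{\epsilon,n}}-\phi^N|\le\eta.
\end{equation}

\emph{Step 2: the limit.}
Apply Lemma~\ref{L:limit} to the inclusions $M_{\epsilon,n}\subseteq N_{\epsilon,n}$. We obtain an $\bS'$-structure $N^*$ with a dense substructure $M^*$. By \eqref{E:close}, $|\phi^{M^*}-\phi^M|\le\eta$ and $|\phi^{N^*}-\phi^N|\le\eta$.

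Suppose that $t=\max\{d_{\epsilon,n}(x,y),d_{\epsilon,n}(y,z)\}<\epsilon/2$. Then $\rho(x,z)\le2(t/\epsilon)^n$, so
\[
d_{\epsilon,n}(x,z)\le\max\{2^{1-n},\ 2^{1/n}t\}\le t+\max\{2^{1-n},\ 2^{1/n}-1\}.
\]
Consequently the value in $N_{\epsilon,n}$ of the sentence
\[
\forall x,y,z\,\big[(d(x,y)\ge\tfrac\epsilon2)\vee(d(y,z)\ge\tfrac\epsilon2)\vee\big(d(x,z)\to(d(x,y)\vee d(y,z))\big)\big]
\]
tends to $1$, and the sentence holds in $N^*$. Thus $d(x,y)<\epsilon/2$ is an equivalence relation on $N^*$.

Each class is open, so it meets $M^*$. Choose a point of $M^*$ in each class, and let $g(y)$ be the point chosen in the class of $y$. Then $g$ is uniformly continuous, and it is an $\epsilon$-section of the inclusion $M^*\subseteq N^*$. By the choice of $\epsilon$, we get $|\phi^{M^*}-\phi^{N^*}|\le\eta$. Therefore $|\phi^M-\phi^N|\le3\eta$.
\end{proof}

\section{An Omitting Types Theorem for All Uncountable Cardinals}\label{S:ott}

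Here the logic is $\CL$. By (F2), principality means the same for complete structures as for arbitrary ones.

Parts (1) and (2) of the next theorem are stated in~\cite{CI}. The Baire category proof given there treats an intersection of fewer than $\kappa$ $\kappa$-neighborhoods as a $\kappa$-neighborhood, which requires $\kappa$ to be regular. We use instead the Henkin construction of the classical theorem \cite[Section~2.2]{CK}, which also yields~(3).

\begin{theorem}\label{T:ott}
Let $|S|\le\kappa$, let $T$ be satisfiable in an $\bS$-structure, and let $\Sigma_j$, for $j<\kappa$, be types. There is an $\bS$-model $M$ of $T$ with $|M|\le\kappa$ such that, for all $j$:
\begin{enumerate}
\item if $M$ realizes $\Sigma_j$, then $\Sigma_j$ is $\kappa$-principal;
\item if $\overline M$ realizes $\Sigma_j$, then $\Sigma_j$ is metrically $\kappa$-principal;
\item if $\overline M$ realizes $\Sigma_j$ and $\cf\kappa>\omega$, then $\Sigma_j$ is $\kappa$-principal.
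\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be a set of $\kappa$ new constants.

\begin{claim}
Let $q(\bar x)$ be a set of fewer than $\kappa$ $(S\cup C)$-formulas that is realized in a model of $T$ and implies the $S$-type $\Sigma(\bar x)$ modulo $T$. Then $\Sigma$ is $\kappa$-principal.
\end{claim}

Let $\Phi(\bar x)$ consist of the finite conjunctions from $q$, with the constants of $C$ quantified existentially. Then $|\Phi|<\kappa$, and $\Phi$ is realized in a model of $T$. Suppose that some realization of $\Phi$ in a model of $T$ satisfies $\sigma\le r$, where $\sigma\in\Sigma$ and $r<1$. Then $T\cup\{\sigma\le r\}\cup\{\theta\ge s\mid\theta\in q,\ s<1\}$ is finitely satisfiable. By (F1) it is satisfiable, contrary to the hypothesis on $q$. This proves the claim.

Write $\Sigma_j^0=\Sigma_j$. We build a continuous increasing chain $(p_\alpha)_{\alpha<\kappa}$ of sets of $(S\cup C)$-sentences, starting with $\emptyset$, such that each $T\cup p_\alpha$ is satisfiable. Each step adds at most one sentence, so $|p_\alpha|\le|\alpha|<\kappa$. The steps carry out the following $\kappa$ tasks.
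\begin{itemize}
\item For each $(S\cup C)$-formula $\psi(x)$, add $(\exists x\psi)\to\psi(c)$, with $c\in C$ not yet used.
\item For each $j$, each rational $\delta\in[0,1)$ and each $\bar c$ in $C$, act if $T\cup p_\alpha$ does not imply $\Sigma_j^\delta(\bar c)$. In that case add a sentence $\sigma(\bar c)\le r$, with $\sigma\in\Sigma_j^\delta$ and $r<1$, that is consistent with $T\cup p_\alpha$.
\end{itemize}
By (F1), satisfiability is preserved by tasks of the first kind and at limits, and $T\cup\bigcup_\alpha p_\alpha$ has a model. In it, the interpretations of $C$ form a substructure $M$, by the tasks for the formulas $\neg d(x,F(\bar c))$. This substructure is elementary by (F2). The tasks of the second kind ensure that
\begin{equation}\label{E:forced}
\text{if $\bar c$ realizes $\Sigma_j^\delta$ in $M$, then $T\cup p_\alpha$ implies $\Sigma_j^\delta(\bar c)$ for some $\alpha<\kappa$.}
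\end{equation}
By the claim, applied to $p_\alpha\cup\{d(\bar x,\bar c)\le0\}$, every $\Sigma_j^\delta$ realized in $M$ is $\kappa$-principal. This gives (1). It also gives (2), since any $\bar c$ within $\delta$ of a realization of $\Sigma_j$ in $\overline M$ realizes $\Sigma_j^\delta$ in $M$.

For (3), let $\bar a$ realize $\Sigma_j$ in $\overline M$. For $n\ge2$ choose $\bar c_n$ within $1/n$ of $\bar a$. By \eqref{E:forced} and $\cf\kappa>\omega$, a single $T\cup p_\alpha$ implies $\Sigma_j^{1/n}(\bar c_n)$ for all $n$. Put
\[
q(\bar x)=p_\alpha\cup\{d(\bar x,\bar c_n)\le1/n\mid n\ge2\}.
\]
Then $\bar a$ realizes $q$. Let $\bar b$ realize $q$ in any model of $T$, and let $\sigma\in\Sigma_j$. For each $n$ there is a tuple within $3/n$ of $\bar b$ at which $\sigma\ge1-1/n$. By continuity, $\bar b$ satisfies $\sigma$. So the claim applies to $q$ and $\Sigma_j$.
\end{proof}

\begin{proposition}\label{P:cfomega}
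If $\cf\kappa=\omega$, there are a theory of size $\kappa$ and a type that is not $\kappa$-principal over it, but is realized in all of its complete models.
\end{proposition}

\begin{proof}
Let $\kappa=\sup_n\kappa_n$ with $\kappa_n<\kappa$. On $\kappa^\omega$ put $d(x,y)=2^{-m}$, where $m$ is the first place at which $x$ and $y$ differ. For $s\in\kappa^{<\omega}$, let the constant $e_s$ name $s$ followed by zeros. Let $T$ state the ultrametric inequality and the distances between the $e_s$. Add constants $b_{n,\xi}$ for $n<\omega$ and $\xi<\kappa_n$, with no axioms about them, and let
\[
\Sigma(x)=\{d(x,b_{n,\xi})\ge2^{-n}\mid n<\omega,\ \xi<\kappa_n\}.
\]
A set $\Phi(x)$ of size less than $\kappa$ fails to mention some $b_{n,\xi}$, which can be reinterpreted as a realization of $\Phi$. So $\Sigma$ is not $\kappa$-principal.

Work in a complete model of $T$. For $s$ of length $n$, the $\kappa$ points $e_{s^\frown j}$ are at mutual distance $2^{-n}$. Each $b_{n,\xi}$ is at distance less than $2^{-n}$ from at most one of them. So we can choose $s_0\subset s_1\subset\cdots$, with $s_n$ of length $n$, such that $d(e_{s_{n+1}},b_{n,\xi})\ge2^{-n}$ for all $\xi<\kappa_n$. The limit of the $e_{s_n}$ is within $2^{-n-1}$ of $e_{s_{n+1}}$ for each $n$, so it realizes~$\Sigma$.
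\end{proof}

In a logic equivalent to $\CL$, each formula can be replaced by a countable set of $\CL$-formulas. We therefore have the following, which contains Theorem~1.

\begin{corollary}\label{C:ott}
Let $\cL$ be equivalent to $\CL$. On the class of all structures, and on the class of 1-Lipschitz structures, $\cL$ has the $\kappa$-Omitting Types Property for every uncountable $\kappa$. On complete structures it has the weak property for every uncountable $\kappa$, and it has the full property exactly when $\cf\kappa>\omega$.\qed
\end{corollary}

\section{The Main Theorem}\label{S:main}

The following statement contains Theorem~2.

\begin{theorem}[Main Theorem]\label{T:main}
Let $\kappa$ be an uncountable cardinal. Let $\cL$ be a standard logic on $\cK$ with the $\kappa$-occurrence property and the weak $\kappa$-Omitting Types Property. If $\cK$ is the class of 1-Lipschitz structures, assume also that $\cL$ is completion invariant. Then $\cL$ is equivalent to $\CL$.
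\end{theorem}

\subsection{Compactness from the omission of one type}

\begin{proposition}\label{P:compact}
A standard logic on $\cK$ with the $\kappa$-occurrence property and the weak $\kappa$-Omitting Types Property is $\lambda$-compact for every infinite $\lambda<\kappa$.
\end{proposition}

\begin{proof}
Let $\lambda<\kappa$ be the least counterexample, and let $\{\phi_\beta\mid\beta<\lambda\}$ be finitely satisfiable but not satisfiable in $\bS$-structures. Extra symbols can always be interpreted by constant functions, so by the occurrence property we may assume $|S|<\kappa$. By minimality, for each $\alpha<\lambda$ the theory $\{\phi_\beta\mid\beta<\alpha\}$ has a model $M_\alpha$.

Choose infinite regular cardinals $\kappa_i\le\kappa$, for $i$ in a set $I$ with $|I|<\kappa$, such that every cardinal below $\kappa$ is less than some $\kappa_i$. If $\kappa$ is regular, $\kappa$ alone will do. Let
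\[
U=\{(i,\xi)\mid i\in I,\ \xi<\kappa_i\}.
\]
Order $U$ as a disjoint union of the chains $\kappa_i$, and let $u^+$ be the successor of $u$.

Take a slot for each $\alpha<\lambda$ and for each $u\in U$. Take also constants $e_j$, $a_{u,\beta}$ and $b_u$, for $j<\kappa$, $u\in U$ and $\beta<\lambda$. Write $\pi_{u,\beta}$ for the sentence $d(a_{u,\beta},e_0)$. Let $T$ consist of the theories $\Theta_\alpha$ and $\Theta_u$ and the following sentences:
\begin{itemize}
\item $d(e_j,e_k)\ge1$, for $j<k<\kappa$;
\item $(\phi_\beta)_{[\alpha]}$, for $\beta<\alpha<\lambda$;
\item $\pi_{u,\beta}\vee\neg\pi_{u,\beta}$ and $\pi_{u,\beta}\to(\phi_\beta)_{[u]}$, for all $u$ and $\beta$;
\item $\pi_{u,\beta}\to\pi_{v,\gamma}$, for $u\le v$ and $\gamma\le\beta$.
\end{itemize}
Both $T$ and its vocabulary have size $\kappa$.

To \emph{set $u$ to $\alpha$} means to interpret slot $u$ exactly as slot $\alpha$, and to interpret $a_{u,\beta}$ as $e_1$ for $\beta<\alpha$ and as $e_0$ otherwise. To obtain a model of $T$, form the sum of the $M_\alpha$ and $\kappa$ singletons $e_j$, place $M_\alpha$ in slot $\alpha$, and set every $u$ to $0$.

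In any model $A$ of $T$, the set $\{\beta\mid A\models\pi_{u,\beta}\}$ is an ordinal $\ell(u)\le\lambda$, and $A_{[u]}\models\phi_\beta$ for $\beta<\ell(u)$. Hence $\ell(u)<\lambda$. Moreover, $\ell$ is nondecreasing. Call $u$ a \emph{jump} if $\ell(u)<\ell(u^+)$. Since $\ell$ is injective on the jumps of each chain, there are at most $\lambda\cdot|I|<\kappa$ jumps. Consider the type
\[
\Sigma(x)=\{\,\pi_{u,\beta}\vee\neg\pi_{u^+,\beta}\vee(d(x,b_u)\ge\tfrac12)\mid u\in U,\ \beta<\lambda\,\}.
\]
It says that $d(x,b_u)\ge\frac12$ for every jump $u$. An open ball of radius $\frac12$ contains at most one $e_j$. So in every model of $T$ some $e_j$ realizes $\Sigma$.

We reach a contradiction by showing that $\Sigma^{1/4}$ is not $\kappa$-principal. Let $|\Phi(x)|<\kappa$, and let $a$ realize $\Phi$ in a model of $T$. By the occurrence property, $\Phi$ involves the symbols indexed by fewer than $\kappa$ elements of $U$. Choose $\kappa_i$ greater than their number. By regularity, there is $u=(i,\xi)$ such that no $v\ge u$ is involved.

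Set every $v>u$ to $\ell(u)+1$, and reinterpret $b_u$ as $a$. The result is a model of $T$ in which $a$ still realizes $\Phi$. In it, the formula of $\Sigma$ indexed by $u$ and $\beta=\ell(u)$ reduces to $d(x,a)\ge\frac12$. By Remark~\ref{R:ball}, $a$ does not realize $\Sigma^{1/4}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
By Proposition~\ref{P:compact}, $\cL$ is $\lambda$-compact for all $\lambda<\kappa$, and every sentence lies in a vocabulary of size less than $\kappa$. So $\cL$ is completion invariant. This follows from Theorem~\ref{T:completion} for the class of all structures, is trivial for complete or discrete structures, and is assumed in the remaining case.

Fix $\bS$ and an $S$-sentence $\phi$. We may assume $|S|<\kappa$. We first show that $\CL$-equivalent $\bS$-structures $M_0,M_1$ give $\phi$ the same value. Suppose instead that $|\phi^{M_0}-\phi^{M_1}|\ge3\eta$ for a rational $\eta>0$, and take $\epsilon$ as in Corollary~\ref{C:approx}(2).

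Take slots $0$ and $1$, and constants $c_i^0,c_i^1$ for $i<\kappa$. For $X\subseteq\kappa$, let $T_X$ consist of:
\begin{itemize}
\item $\Theta_0$, $\Theta_1$, and sentences saying that $P_0$ and $P_1$ partition the universe;
\item $|\phi_{[0]}-\phi_{[1]}|\ge3\eta$;
\item $P_k(c_i^k)$, for $k=0,1$ and $i\in X$;
\item $|\psi_{[0]}(c^0_{\mathbf i})-\psi_{[1]}(c^1_{\mathbf i})|\le0$, for all $\CL$-formulas $\psi$ over $S$ and all finite, possibly empty, tuples $\mathbf i$ from $X$.
\end{itemize}
The sum of $M_0$ and $M_1$ is a model of $T_\emptyset$.

\begin{claim}
Let $|X|<\kappa$. Let $\Phi(x)$ be a set of fewer than $\kappa$ formulas in the vocabulary of $T_X$ that is realized in a model of $T_X$. Then, in some model of $T_\kappa$, one of the constants $c_j^k$ realizes $\Phi$.
\end{claim}

Let $a$ realize $\Phi$ in $A\models T_X$. By symmetry assume $a\in A_{[0]}$. Fix $j\notin X$. Let $\psi_1(\bar z,y),\dots,\psi_m(\bar z,y)$ be $\CL$-formulas, let $\mathbf i$ be a tuple from $X$, and let $\zeta>0$. Choose a rational $r_l$ at distance less than $\zeta$ from the value of $\psi_l(c^0_{\mathbf i},a)$ in $A_{[0]}$. The formula
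\[
\exists y\bigwedge_{l\le m}\neg|\psi_l(\bar z,y)-r_l|
\]
has value greater than $1-\zeta$ at $c^0_{\mathbf i}$ in $A_{[0]}$, hence also at $c^1_{\mathbf i}$ in $A_{[1]}$. So for some $b\in A_{[1]}$, the values of $\psi_l(c^0_{\mathbf i},a)$ and $\psi_l(c^1_{\mathbf i},b)$ differ by less than $2\zeta$ for every $l$.

In $T_{X\cup\{j\}}\cup\Phi(x)\cup\{d(x,c_j^0)\le0\}$, replace each axiom of the last kind by its versions with $\le1/n$ in place of $\le0$. The new theory has the same models and has size less than $\kappa$. We have just seen that it is finitely satisfiable, so it has a model. Interpreting each remaining $c_i^k$ as $c_j^k$ gives a model of $T_\kappa$. This proves the claim.

With $X=\Phi=\emptyset$, the claim shows that $T_\kappa$ is satisfiable. Let
\[
\Sigma(x)=\{d(x,c_i^k)\ge\epsilon\mid i<\kappa,\ k=0,1\}.
\]
Any set of fewer than $\kappa$ formulas lies in the vocabulary of some $T_X$ with $|X|<\kappa$. By the claim and Remark~\ref{R:ball}, $\Sigma^{\epsilon/2}$ is not $\kappa$-principal over $T_\kappa$. Hence some model $A$ of $T_\kappa$ omits $\Sigma$.

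The slots are at distance $1$, so the $c_i^k$ are $\epsilon$-dense in $A_{[k]}$. Let $B_k$ be the substructure of $A_{[k]}$ that they generate, or its closure if $\cK$ is the class of complete structures. By $T_\kappa$, the map $c_i^0\mapsto c_i^1$ extends to an isomorphism $B_0\to B_1$. The choice of $\epsilon$ now gives $|\phi^{A_{[0]}}-\phi^{A_{[1]}}|\le2\eta$, which contradicts $T_\kappa$.

Finally, let $J$ be the set of $\CL$-sentences over $S$. By $(|S|+\aleph_0)$-compactness, the set of pairs $((\psi^M)_{\psi\in J},\phi^M)$, with $M$ an $\bS$-structure, is closed in $[0,1]^J\times[0,1]$. We have shown that it is the graph of a function. That function therefore has compact domain and is continuous. By the Stone-Weierstrass theorem it is a uniform limit of continuous $[0,1]$-valued functions of finitely many coordinates. By (F3), $\phi$ is a uniform limit of $\CL$-sentences.
\end{proof}

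Together with Corollary~\ref{C:ott}, this gives an exact characterization.

\begin{corollary}
Let $\cL$ be a standard logic with the $\kappa$-occurrence property, on all structures or on complete structures. Then $\cL$ is equivalent to $\CL$ if and only if it has the weak $\kappa$-Omitting Types Property. On all structures, these conditions are also equivalent to the $\nu$-Omitting Types Property for every uncountable $\nu$.\qed
\end{corollary}

\begin{corollary}
Let $\kappa$ be uncountable, regular or singular. Let $\cL$ be a two-valued extension of first-order logic that is closed under Boolean connectives and relativization and has the $\kappa$-occurrence property. If $\cL$ has the $\kappa$-Omitting Types Property for single types, then every sentence of $\cL$ is equivalent to a first-order sentence.
\end{corollary}

\begin{proof}
Consider the functions on discrete structures that take finitely many rational values, each on a class defined by an $\cL$-sentence. They form a standard logic that satisfies the hypotheses of Theorem~\ref{T:main}. If the $\CL$-sentence $\psi$ is within $\frac13$ of the characteristic function of $\phi$, then $\phi$ is equivalent to $\psi\ge\frac12$. On discrete structures this condition is first-order.
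\end{proof}

\subsection{The remaining hypotheses}
In both examples, $\cK$ is the class of all structures.

\begin{example}[Relativization]
Add to $\CL$ an atomic sentence $\theta$ with value $1$ in finite structures and $0$ in infinite ones, and close under $\to$ and $\exists$. This logic is completion invariant, and each sentence involves finitely many symbols. It is not countably compact, so it is not equivalent to $\CL$.

It nevertheless has the $\kappa$-Omitting Types Property for every uncountable $\kappa$. Given $M\models T$, let $\Delta$ be the countable $\CL$-theory of the metric space underlying $M$. Then $\Delta$ determines the value of $\theta$, so over $\Delta$ every formula is a $\CL$-formula. A type that is $\kappa$-principal over $T\cup\Delta$ is $\kappa$-principal over $T$, because $\Delta$ can be added to $\Phi$. Now apply Theorem~\ref{T:ott} to $T\cup\Delta$.
\end{example}

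\begin{example}[Occurrence]
Let $\CL_\nu$ extend $\CL$ by infima of at most $\nu$ formulas in finitely many free variables. For infinite $\nu$ this standard logic is not equivalent to $\CL$, as the sentence $\inf_n d(c,c_n)$ shows.

In $\CL_\kappa$, a type of size at most $\kappa$ is equivalent to one formula. If $\kappa$ is singular, then in $\bigcup_{\nu<\kappa}\CL_\nu$ such a type is equivalent to $\cf\kappa$ formulas. In both logics, a type that is not $\kappa$-principal over $T$ is therefore realized in no model of $T$, and the $\kappa$-Omitting Types Property holds trivially. So we cannot allow sentences with $\kappa$ symbols. For singular $\kappa$, it is not even enough that each single sentence have fewer than $\kappa$ symbols.
\end{example}

\section{\L ukasiewicz-Pavelka Logic}\label{S:lip}

Now $\cK$ is the class of 1-Lipschitz structures.

\subsection{Forcing limits to exist}
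The following proposition and Theorem~\ref{T:main} prove Theorem~3(1).

\begin{proposition}
Suppose that $\nu^{\aleph_0}\le\kappa$ for all $\nu<\kappa$. A standard logic with the $\kappa$-occurrence property and the $\kappa$-Omitting Types Property is completion invariant.
\end{proposition}

\begin{proof}
Suppose that $|\phi^M-\phi^{\overline M}|\ge\eta$ for a rational $\eta>0$, where $|S|<\kappa$. Let $T_0$ be the theory, with two slots and an operation $f$, that contains $|\phi_{[0]}-\phi_{[1]}|\ge\eta$ and says that $f$ embeds slot $0$ onto a dense substructure of slot $1$. It is satisfiable. We obtain a contradiction by finding a model in which this embedding is onto.

Let $B$ be the set of sequences $s:\omega\to\kappa$ with bounded range, so $|B|\le\kappa$. Add constants $c_i$ for $i<\kappa$. For each $u=(s,\xi)\in B\times\kappa$ add a constant $b_u$ and a unary predicate $Q_u$. Let $T$ consist of $T_0$, the sentences $P_0(c_i)$, and the sentences
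\[
\neg Q_u(b_u)\vee\big(d(b_u,c_{s(n)})\le2^{-n}\big)\qquad(u=(s,\xi),\ n<\omega).
\]
It has a model in which every $Q_u$ is $0$.

If $\cf\kappa>\omega$, let $H$ be the set of constant functions $\kappa\to\mathbb Q\cap(0,1)$. Otherwise, split $\kappa$ into countably many bounded intervals, and let $H$ be the set of functions $\kappa\to\mathbb Q\cap(0,1)$ that are constant on each interval. In both cases $|H|\le\kappa$, and every nonincreasing positive real function on $\kappa$ lies above some $h\in H$. For $h\in H$ and $s\in B$, put
\begin{align*}
\Sigma_h(x)&=\{P_1(x)\}\cup\{d(x,f(c_i))\ge h(i)\mid i<\kappa\},\\
\Gamma_s(x)&=\{d(c_{s(n)},c_{s(m)})\le2^{-n}\mid n<m\}\cup\{\neg Q_{(s,\xi)}(b_{(s,\xi)})\mid\xi<\kappa\}.
\end{align*}

These types are not $\kappa$-principal. To see this, let $|\Phi(x)|<\kappa$, and let $a$ realize $\Phi$ in $A\models T$. Choose $V\subseteq B\times\kappa$ and $X\subseteq\kappa$, both of size less than $\kappa$, that contain the indices of the new symbols involved in $\Phi$. Arrange that $X$ contains the range of $s$ whenever $(s,\xi)\in V$. Let $T'$ be the part of $T$ that uses no new symbols with other indices. Any model of $T'$ expands to a model of $T$: make $Q_u$ zero for $u\notin V$, and choose the $c_i$ with $i\notin X$ freely in slot~$0$.

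For $\Sigma_h$ we may assume $a\in A_{[1]}$. We then choose some $c_i$ with $i\notin X$ so that $d(a,f(c_i))<h(i)$.

For $\Gamma_s$ we may assume that $X$ contains the range of $s$, and that the Cauchy conditions in $\Gamma_s$ hold in $A$. Pick $u=(s,\xi)\notin V$. The set
\[
T'\cup\Phi\cup\{d(b_u,c_{s(n)})\le2^{-n}\mid n<\omega\}
\]
is finitely satisfiable, so it has a model by Proposition~\ref{P:compact}. Expand this model as above, but with $Q_u$ equal to $1$. Then $T\cup\Phi$ holds and $\Gamma_s$ fails.

Now let $A\models T$ omit all these types, and let $y\in A_{[1]}$. The distance from $y$ to $\{f(c_j)\mid j\le i\}$ is nonincreasing in $i$. It must reach $0$, since $y$ realizes no $\Sigma_h$. So there is $s\in B$ with $d(y,f(c_{s(n)}))\le2^{-n-1}$ for all $n$. As $\Gamma_s$ is omitted, $Q_u(b_u)>0$ for some $u=(s,\xi)$. Then $b_u=\lim_nc_{s(n)}$ lies in $A_{[0]}$, and $f(b_u)=y$.
\end{proof}

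\subsection{A proper extension under Martin's Axiom}
Assume Martin's Axiom, $\kappa<\fc=2^{\aleph_0}$, and $\cf\kappa>\omega$. Then $\fc$ is regular, and a union of fewer than $\fc$ Lebesgue null sets is null~\cite{MS}. We begin with a variant of the construction of a Sierpi\'nski set.

\begin{lemma}\label{L:generic}
There are pairwise disjoint sets $X_i\subseteq\mathbb R$, for $i<\kappa$, with union $X$, that have the following property. Let $E\subseteq\mathbb R$ be a Borel set of positive measure, and let $i<\kappa$. Let $\mathcal Z$ be a family of at most $\kappa$ Borel sets $Z\subseteq\mathbb R\times\mathbb R^k$, with $k\ge0$ varying, all of whose sections $\{s\mid(s,\bar x)\in Z\}$ are countable. Then there is $y\in X_i\cap E$ such that $(y,\bar x)\notin Z$ whenever $Z\in\mathcal Z$ and $\bar x$ consists of distinct points of $X\setminus\{y\}$.
\end{lemma}

\begin{proof}
List the null Borel subsets of all the spaces $\mathbb R^k$, $k\ge1$, as $(N_\alpha)_{\alpha<\fc}$. List the pairs $(i,E)$ as $(i_\alpha,E_\alpha)_{\alpha<\fc}$, each one $\fc$ times. We choose distinct points $x_\alpha\in E_\alpha$ by recursion, while keeping a growing family of null Borel sets.

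At stage $\alpha$, add $N_\alpha$ to the family, which has size at most $|\alpha|+\aleph_0$. By Fubini's theorem we can choose $x_\alpha$ outside its one-dimensional members, and so that fixing any one coordinate of any other member at $x_\alpha$ gives a null set. Add these null sets to the family.

Fixing coordinates in increasing order of index, we see that $N_\alpha$ contains no tuple of distinct points $x_\beta$ with all $\beta\ge\alpha$. Let $X_i=\{x_\alpha\mid i_\alpha=i\}$.

Given $\mathcal Z$, let $\mathcal Z(\alpha)$ consist of its members and the sets obtained from them by fixing some coordinates, other than the first, at points $x_\beta$ with $\beta<\alpha$. These are fewer than $\fc$ null Borel sets. By the regularity of $\fc$, there is $\alpha<\fc$ with $\mathcal Z(\alpha)\subseteq\{N_\beta\mid\beta<\alpha\}$. Any $y=x_\gamma\in X_i\cap E$ with $\gamma\ge\alpha$ is as required.
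\end{proof}

A \emph{gap} of a compact set $K\subseteq\mathbb R$ is a bounded component of its complement. A \emph{path} is a 1-Lipschitz map $\beta$ from a nonempty compact $K\subseteq\mathbb R$ into a metric space, such that $d(\beta s,\beta t)\le(t-s)/2$ for every gap $(s,t)$. It joins $\beta(\min K)$ and $\beta(\max K)$, and its \emph{cost} is $(\max K-\min K)/2$.

A path in $\overline M$ is a \emph{road of $M$} if $\beta(K\cap X_i)\subseteq M$ for some $i<\kappa$. The \emph{road metric} $\partial(u,v)$ of $M$, defined on $\overline M$, is the infimum of the total costs of finite chains of roads joining $u$ and $v$. Roads may be traversed in either direction.

\begin{lemma}\label{L:axioms}
The road metric of a 1-Lipschitz structure $M$ satisfies the following conditions on $M$.
\begin{itemize}
\item[(R1)] $\partial$ is a metric, and $d/2\le\partial\le d$.
\item[(R2)] $\partial(t(x,\bar z),t(x',\bar z))\le\partial(x,x')$ for every term $t$.
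\item[(R3)] For all $u,v$ and $\zeta>0$ there is $w$ with $\partial(u,w)+\partial(w,v)<\partial(u,v)+\zeta$ and
\[
\min\{\partial(u,w),\partial(w,v)\}>\tfrac12\big(d(u,v)-\partial(u,v)\big)-\zeta.
\]
\end{itemize}
Moreover, if $M'\subseteq M$ is at distance $1$ from its complement, the road metric of $M'$ is the restriction of that of $M$.
\end{lemma}

\begin{proof}
Roads are 1-Lipschitz, and any $u,v$ are joined by a road with domain $\{0,2d(u,v)\}$. This gives (R1). A map $x\mapsto t(x,\bar z)$ is 1-Lipschitz, so it sends roads to roads of the same cost. This gives (R2).

A chain of roads of total cost $c$ from $u$ to $v$ concatenates to a path $\beta:K\to\overline M$ with $\min K=0$ and $\max K=2c$. Since restrictions of roads are roads, $\partial(\beta s,\beta t)\le|s-t|/2$. Let $m$ be the measure of $K$. Summing over the gaps gives
\[
d(u,v)\le m+(2c-m)/2=c+m/2.
\]
Choose $s\in K$ that divides $K$ into two parts of equal measure. Then $s$ and $2c-s$ are both at least $d(u,v)-c$. For $w=\beta(s)$, the distances $\partial(u,w)$ and $\partial(w,v)$ have sum at most $c$, and each is at most $c-(d(u,v)-c)/2$. Their sum is also at least $\partial(u,v)$. Taking $c$ close to $\partial(u,v)$ and moving $w$ slightly into $M$ gives (R3).

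Finally, a path that meets both the closure of $M'$ and its complement passes between them across a gap, so it costs at least $1$. Since $\partial\le1$, such paths can be ignored in computing distances within $M'$.
\end{proof}

Let $\cL_\partial$ be $\CL$ with an additional logical symbol $\partial$, always interpreted as the road metric. By the last part of the lemma, the usual relativization of formulas is correct. So $\cL_\partial$ is standard. It is also closed under $\exists$, and each of its sentences involves finitely many symbols.

We may also regard $\partial$ as an ordinary 2-Lipschitz predicate symbol added to a vocabulary $S$ of 1-Lipschitz symbols. By (F3), conditions (R1)--(R3) are then expressed by a $\CL$-theory $R$.

\begin{lemma}\label{L:realize}
Let $|S|\le\kappa$, let $N$ be a complete model of $R$, and let $M$ be a dense substructure with $|M|\le\kappa$. There is a substructure $M^*$ with $M\subseteq M^*\subseteq N$ whose road metric is $\partial^N$.
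\end{lemma}

\begin{proof}
Write $\partial$ for $\partial^N$.

\emph{Step 1: slow paths.}
Let $u,v\in N$ and $c>\partial(u,v)$. By a subdivision argument in the style of Menger, we find a path $\gamma$ of cost $c$ from $u$ to $v$ such that
\begin{equation}\label{E:slow}
\partial(\gamma s,\gamma t)\le|s-t|/2\quad\text{for all $s,t$ in its domain.}
\end{equation}
We define $\gamma$ on increasing finite sets $K^n$, starting from $K^0=\{0,2c\}$, $\gamma(0)=u$ and $\gamma(2c)=v$. We keep the inequality in \eqref{E:slow} strict for consecutive points $s<t$. Put $\theta(s,t)=d(\gamma s,\gamma t)-(t-s)/2$.

If $\theta(s,t)>0$, then (R3) gives $w$ such that $\partial(\gamma s,w)$ and $\partial(w,\gamma t)$ both exceed $\theta(s,t)/2$ and have sum less than $(t-s)/2$. So we can insert a point $r\in(s,t)$ with $\gamma(r)=w$ and keep the inequalities strict. Then $r-s$ and $t-r$ both exceed $\theta(s,t)$. Doing this for every such consecutive pair gives $K^{n+1}$.

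By (R1) and completeness, $\gamma$ extends to a 1-Lipschitz map on the closure $K$ of $\bigcup_nK^n$, and it satisfies \eqref{E:slow}. Let $(s,t)$ be a gap of $K$, and let $(s_n,t_n)$ be the gap of $K^n$ containing it. Then $s_n\to s$ and $t_n\to t$. The length $t_n-s_n$ drops by at least $\theta(s_n,t_n)$ at step $n$, so $\theta(s,t)\le0$. Thus $\gamma$ is a path.

\emph{Step 2: the substructure.}
Choose such a path for all $u,v\in M$ and all rational $c>\partial(u,v)$. List these paths as $\gamma_i:K_i\to N$, for $i<\kappa$. Let $M^*$ be generated by $M$ and the sets $\gamma_i(K_i\cap X_i)$. Each $\gamma_i$ is a road of $M^*$. So the road metric of $M^*$ is at most $\partial$ on $M$, and hence on $N$ by continuity.

\emph{Step 3: there are no cheaper roads.}
Let $\beta:K\to N$ be a road of $M^*$, with $\beta(K\cap X_i)\subseteq M^*$ and endpoints $u=\beta(\min K)$ and $v=\beta(\max K)$. It remains to show that $\partial(u,v)$ is at most the cost of $\beta$. Suppose not.

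Let $h(s)=\partial(u,\beta s)$ on $K$, and extend $h$ linearly across the gaps. Then $h$ is Lipschitz, has slope at most $\frac12$ on each gap, and has average slope greater than $\frac12$. So $h'>\frac12$ on a Borel set $E\subseteq K$ of positive measure.

Consider the functions
\[
G(s_1,\dots,s_k)=\partial\big(u,\ t(\gamma_{i_1}s_1,\dots,\gamma_{i_k}s_k)\big),
\]
where $k\ge0$ and $t$ is a term with parameters in $M$. There are at most $\kappa$ of them. They have compact domains, and by (R2) and \eqref{E:slow} they are $\frac12$-Lipschitz in each variable.

For every $y\in X_i\cap E$ we have $\beta(y)\in M^*$. Hence $h(y)$ is the value of some $G$ at a tuple of points of $X$. We may take these points distinct, because the $X_j$ are disjoint and so repeated arguments can be merged in $t$.

For each $G$, form the Borel set of all $(s,\bar x)$ with $s\in E$ and $h(s)=G(\bar x)$. For each argument place of $G$, form also the Borel set of all $(s,\bar x)$ with $s\in E$ such that $h(s)$ is the value of $G$ at $\bar x$ with $s$ inserted in that place. For fixed $\bar x$, the function $h$ agrees with a $\frac12$-Lipschitz function on the corresponding section. Since $h'>\frac12$ on $E$, every point of the section is isolated in it, so the section is countable.

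Lemma~\ref{L:generic} now gives $y\in X_i\cap E$ for which $h(y)$ is not the value of any $G$ at distinct points of $X$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~3(2)]
We show that $\cL_\partial$ has the $\kappa$-Omitting Types Property. Let $T$ be a satisfiable $\cL_\partial$-theory, with $|S|,|T|\le\kappa$, and let $\Sigma_j$, for $j<\kappa$, be types that are not $\kappa$-principal over it. By Lemma~\ref{L:axioms}, every $\cL_\partial$-model of $T$ is a $\CL$-model of $T\cup R$.

Conversely, suppose that $\Phi$ is realized in a $\CL$-model of $T\cup R$. By (F2), it is realized in such a model $M$ of size at most $\kappa$. Apply Lemma~\ref{L:realize} with $N=\overline M$. Both $M$ and $M^*$ are dense in $N$, hence elementary. So $\Phi$ is realized in the $\cL_\partial$-model $M^*$ of $T$. It follows that the $\Sigma_j$ are not $\kappa$-principal over $T\cup R$ in $\CL$.

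By Theorem~\ref{T:ott}(3), $T\cup R$ has a model $M$ of size at most $\kappa$ whose completion omits every $\Sigma_j$. The corresponding $M^*$ is an $\cL_\partial$-model of $T$ that omits them all.

Finally, the identity map is a road of $[0,1]$, so the road metric of $[0,1]$ is $d/2$. On the other hand, $[0,1]$ with $\partial=d$ is a model of $R$. By Lemma~\ref{L:realize}, some dense $M^*\subseteq[0,1]$ has road metric $d$. The sentence $\exists x\exists y\,\partial(x,y)$ has value $1$ in $M^*$ and value $\frac12$ in its completion. So $\cL_\partial$ is not equivalent to $\CL$.
\end{proof}

For $\kappa=\aleph_1$, part (1) of Theorem~3 applies under CH, and part (2) applies under Martin's Axiom with $\fc>\aleph_1$. Each of these assumptions is consistent with ZFC if ZFC is consistent, which gives the independence.

\begin{remark}
In the cases covered by neither part of Theorem~3, we do not know whether completion invariance is needed for 1-Lipschitz structures. With that hypothesis, Theorem~\ref{T:main} applies to them for every uncountable $\kappa$.
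\end{remark}

\end{document}
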